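\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Efficient estimation of CARMA models with unknown L\'evy measure under renewal sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
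\maketitle

\begin{abstract}
L\'evy-driven CARMA processes observed at renewal times are usually fitted by second-order methods. We determine how accurately their coefficients can be estimated when the L\'evy measure is unknown, and we construct an estimator with this accuracy. For every driving process with a Brownian component and a finite fourth moment, the exact likelihood is locally asymptotically normal jointly in the coefficients and the L\'evy measure. This gives a semiparametric information bound. The bound is attained by a one-step estimator if short inter-arrival times occur and the L\'evy measure has an unknown smooth density with respect to a reference measure. The same estimator recovers this density at a nearly parametric rate and is efficient for its linear functionals. The sampling law is fixed throughout.
\end{abstract}

\section{Introduction}

Continuous-time autoregressive moving average (CARMA) processes are a standard model for irregularly spaced time series, for example in astronomy and finance \citep{Kelly,BL}. Driving them by a L\'evy process allows for jumps, skewness and heavy tails. In practice the law of this process is unknown, and the likelihood has no closed form. The usual estimators therefore rely on the autocovariance function alone. This raises two questions. What is the best accuracy with which the coefficients can be estimated? Can it be reached without knowing the L\'evy measure?

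For equidistant observations, \citet{SS} prove asymptotic normality of the Gaussian quasi-maximum likelihood estimator and \citet{FM} that of the Whittle estimator. For random sampling times, \citet{LM} introduce a Whittle-type estimator and \citet{BC} study sample autocovariances. The starting point of the present paper is the work of \citet{BFS}, who prove asymptotic normality of the Whittle estimator under renewal sampling with $4+\delta$ moments. These papers do not address optimality for non-Gaussian noise.

Efficiency is understood in several neighbouring models. \citet{Kreiss} constructs adaptive estimators for discrete-time ARMA processes, whose independent innovations can be recovered from the data. \citet{Mai} estimates the drift of a L\'evy-driven Ornstein--Uhlenbeck process efficiently from continuous or high-frequency observations, and \citet{AM} treat randomly sampled parametric diffusions. \citet{Trabs} derives information bounds for a L\'evy process observed at low frequency. For hidden Markov models with finitely many states, \citet{BR} prove local asymptotic normality and \citet{MR} obtain semiparametric efficiency. The latter result uses that binning the data leaves a correctly specified parametric model. For a sampled CARMA process the innovations cannot be recovered in general, the hidden state is unbounded, and binning does not remove the L\'evy measure. This measure enters through an ill-posed deconvolution problem \citep{NR,BPW}.

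In this paper we answer both questions for driving processes with a Brownian component. Theorem~\ref{thm:lan} gives the information bound, with no assumption on the jumps other than a fourth moment. Theorem~\ref{thm:main}, the main result, shows that the bound is attained on infinite-dimensional smoothness classes of L\'evy measures. These classes include jumps of finite and infinite activity, and Poisson sampling is allowed. To our knowledge this is the first semiparametrically efficient estimator for L\'evy-driven CARMA models at a fixed sampling rate. An example shows that the efficient variance can tend to zero while the variance of the Whittle estimator stays constant.

The proof rests on two estimates. First, cutting the sample into blocks of length $m$ loses at most $O(m^{-1/6})$ of the information per observation, uniformly over bounded perturbations of the model. Second, clusters of closely spaced observations carry information at least $K^{-C}$ about every normalized polynomial perturbation of degree $K$ of the L\'evy density. If $m$ is a large power of $K$ and a small power of the sample size, one Newton step based on the blocks is then efficient. One-step estimation with sample splitting is classical \citep{Bickel}, block likelihoods were used by \citet{Ryden}, and estimation of a L\'evy measure from irregularly spaced observations is studied by \citet{Kappus}.

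Section~\ref{sec:main} contains the definitions and results. Section~\ref{sec:lan} treats the likelihood ratio and Section~\ref{sec:estimator} the estimator. Section~\ref{sec:remarks} discusses what remains open. Two calculations are given in the Appendix.

\section{Main definitions and results}\label{sec:main}

Fix $0\le q<p$ and put $r=p+q$ and $d=p-q$. For $\theta=(a_1,\dots,a_p,b_0,\dots,b_{q-1})^\top\in\R^r$ let
\[
a(z)=z^p+a_1z^{p-1}+\dots+a_p,\qquad b(z)=b_0+\dots+b_{q-1}z^{q-1}+z^q .
\]
Let $\Theta$ be the open set of those $\theta$ for which $a$ and $b$ are coprime and have all their zeros in the open left half-plane. The kernel $g_\theta$ vanishes on $(-\infty,0)$ and has Laplace transform $b/a$. The stationary CARMA process is
\[
Y(t)=\int_{-\infty}^t g_\theta(t-s)\,dL(s),
\]
where $L$ is a two-sided L\'evy process with mean zero and finite variance. As in \citet{NR}, we combine its Gaussian variance $\sigma^2$ and its L\'evy measure $\Pi$ into the finite measure $\mu=\sigma^2\delta_0+x^2\Pi(dx)$. Then $\E[e^{izL(1)}]=e^{\psi_\mu(z)}$ with
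\[
\psi_\mu(z)=\int\frac{e^{izx}-1-izx}{x^2}\,\mu(dx),
\]
the integrand being $-z^2/2$ at $x=0$. We use this formula also for signed measures. The unknown parameter is $\eta=(\theta,\mu)$.

The sampling times are $\tau_0=0$ and $\tau_k=\nu_1+\dots+\nu_k$, and the data are $\cD_n=(\nu_k,Y(\tau_k))_{1\le k\le n}$. We make the following assumptions.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\item\label{H1} $\theta\in\Theta$, $\sigma^2>0$ and $\int(1+x^2)\,\mu(dx)<\infty$.
\item\label{H2} The gaps $\nu_k$ are i.i.d., independent of $L$, and have a finite second moment. Their distribution function satisfies $F(t)\le Ct$ for all $t\ge0$.
\end{enumerate}
The moment condition in \ref{H1} means $\E[L(1)^4]<\infty$. Given the gaps, the observations have a positive density $p_{n,\eta}$.

A \emph{direction} is a pair $v=(\alpha,\rho)$ of a vector $\alpha\in\R^r$ and a finite signed measure $\rho$. We write
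\[
\abs{v}=\abs{\alpha}+\norm{\rho}_{TV},\qquad \norm{v}_\eta=\abs{\alpha}+\norm{d\rho/d\mu}_{L^\infty(\mu)} .
\]
The tangent space $\cT_\eta$ consists of the directions with $\rho\ll\mu$ and $\norm{v}_\eta<\infty$. For $v\in\cT_\eta$ the score is
\[
S_{n,\eta}(v)=\frac{d}{ds}\log p_{n,\eta+sv}\Big|_{s=0}.
\]
It is linear in $v$. We omit the index $\eta$ at the true parameter.

\begin{theorem}\label{thm:lan}
Assume \ref{H1}--\ref{H2}. For every $v\in\cT_\eta$ the limit $\cI(v)=\lim_n n^{-1}\E[S_n(v)^2]$ exists and is finite. Under $\P_\eta$,
\[
\frac{S_n(v)}{\sqrt n}\xrightarrow{d}\cN(0,\cI(v))\quad\text{and}\quad
\log\frac{p_{n,\eta+v/\sqrt n}}{p_{n,\eta}}=\frac{S_n(v)}{\sqrt n}-\frac{\cI(v)}2+o_p(1).
\]
If the support of $F$ has an accumulation point in $[0,\infty)$, then the symmetric matrix $J$ defined by $\alpha^\top J\alpha=\inf_\rho\cI(\alpha,\rho)$ is positive definite.
\end{theorem}

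The last condition holds whenever $F$ has a density. Consider a functional
\begin{equation}\label{functional}
\chi(\eta)=z^\top\theta+\int\varphi\,d\mu,\qquad z\in\R^r,\quad \varphi\text{ bounded and measurable},
\end{equation}
and define its information bound by
\[
\cV(\chi)=\sup_{v\in\cT_\eta}\{2\chi(v)-\cI(v)\}\in[0,\infty].
\]
For $\varphi=0$ and invertible $J$ this equals $z^\top J^{-1}z$. An estimator $T_n$ is \emph{regular} if $\sqrt n(T_n-\chi(\eta+v/\sqrt n))$ has, under $\P_{\eta+v/\sqrt n}$, a limit law that does not depend on $v$. Finiteness of $\cV(\chi)$ means that $\chi$ is continuous for the seminorm $\cI^{1/2}$, and $\cV(\chi)$ is then its squared norm. Thus Theorem~\ref{thm:lan} verifies the hypotheses of the convolution and minimax theorems \citep[Theorems 3.11.2 and 3.11.5]{VW}, which read as follows.

\begin{corollary}\label{cor:bound}
Assume \ref{H1}--\ref{H2} and $\cV(\chi)<\infty$. The limit law of every regular estimator is the convolution of $\cN(0,\cV(\chi))$ with a probability measure. For every estimator $T_n$ and every bounded, continuous, nondecreasing loss $\mathsf l\ge 0$,
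\[
\sup_{\substack{\cT'\subset\cT_\eta\\ \text{finite}}}\liminf_{n\to\infty}\max_{v\in\cT'}\E_{\eta+v/\sqrt n}\bigl[\mathsf l(\sqrt n\abs{T_n-\chi(\eta+v/\sqrt n)})\bigr]\ge\int\mathsf l(\abs{x})\,\cN(0,\cV(\chi))(dx).
\]
\end{corollary}

To attain the bound we need short gaps and smoothness. Fix $\kappa>0$. Let $\zeta:\R\to\R$ be either a nonconstant affine map or $(2/\pi)\arctan$. Let $\mu_*$ be a finite measure on $\zeta^{-1}([-1,1])$ with $\mu_*(\{0\})=0$ and $\int x^2d\mu_*<\infty$.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\setcounter{enumi}{2}
\item\label{H3} $F(2t)-F(t)\ge ct^\kappa$ for some $c>0$ and all small $t>0$.
\item\label{H4} $\mu_*(\zeta^{-1}(I))\ge c\abs{I}^\kappa$ for some $c>0$ and all intervals $I\subset[-1,1]$, and
\[
\mu=\sigma^2\delta_0+(w\circ\zeta)\,\mu_*
\]
for an unknown strictly positive function $w\in C^{s_0}[-1,1]$.
\end{enumerate}
Exponential gaps satisfy \ref{H2}--\ref{H3}, and so do Gamma and Weibull gaps with shape at least one. Assumption \ref{H4} covers the L\'evy densities $w(\zeta(x))\abs{x}^{-1-\beta_1}$, $\beta_1<2$, on a given compact interval. For $\beta_1=-1$ this is a compound Poisson process with an arbitrary smooth positive jump density, and for $\beta_1\ge0$ the activity can be infinite. With $\zeta=(2/\pi)\arctan$ it covers the power tails $w(\zeta(x))\abs{x}^{-1-\beta_1}(1+x^2)^{-\beta_2}$ on $\R$, where $2\beta_2>4-\beta_1$.

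We now define the estimator. It uses $F$, $\zeta$, $\mu_*$, $\kappa$ and a compact set $\Theta_0\subset\Theta$ containing $\theta$. Fix $0<\gamma\le1/(24d+8)$ and put
\[
m=\lfloor n^\gamma\rfloor,\qquad \ell=\lceil\sqrt m\rceil,\qquad n_0=\lfloor n/\log n\rfloor,\qquad N=\Bigl\lfloor\frac{n-n_0}{m+\ell}\Bigr\rfloor .
\]
After the first $n_0$ observations, alternately skip $\ell$ and retain $m$ observations. This gives blocks $\cD^{(1)},\dots,\cD^{(N)}$, each distributed as $\cD_m$, and $Nm/n\to1$. The truncated score of a block is
\[
\bar S_{m,\eta}(v)=S_{m,\eta}(v)\,\I\bigl\{\abs{S_{m,\eta}(v)}\le m,\ \min\nolimits_{k\le m}\nu_k\ge m^{-3}\bigr\}.
\]
We further put
\[
c_0=(43+2\kappa)(2+4d\kappa),\qquad K=\lfloor m^{1/(8c_0+6)}\rfloor,\qquad \Delta=K^{-43-2\kappa}.
\]
No attempt is made to optimize these exponents. Let $\cM_K$ be the space of signed measures $\rho=\rho_0\delta_0+(P\circ\zeta)\mu_*$, where $P$ is a polynomial of degree at most $K$. Its norm is $\norm{\rho}_*=\abs{\rho_0}+\norm{P}_\infty$, with the supremum taken over $[-1,1]$. Let $(v_i)$ be the basis of $\R^r\times\cM_K$ given by the unit vectors of $\R^r$, by $\delta_0$, and by the Chebyshev polynomials of degree at most $K$. We write $v(x)=\sum_ix_iv_i$. All minimizers below are chosen measurably.

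\emph{Step 1.} Let $c_\theta(t)=\int g_\theta(s)g_\theta(s+t)\,ds$ and
\[
\Psi_{\theta,V}(t)=V\int_{[0,t]}c_\theta\,dF,\qquad
\hat\Psi_n(t)=\frac1{n-1}\sum_{k=2}^nY(\tau_{k-1})Y(\tau_k)\I\{\nu_k\le t\}.
\]
Let $(\tilde\theta,\tilde V)$ minimize $\norm{\hat\Psi_{n_0}-\Psi_{\theta',V}}$ over $(\theta',V)\in\Theta_0\times[0,\infty)$, in the norm of $L^2((0,\infty),e^{-t}dt)$.

\emph{Step 2.} Let $E$ be the event that $\Delta<\nu_{d+1}\le2\Delta$ and $\nu_k\le\Delta^2$ for all other $k\in\{2,\dots,2d\}$. With square brackets denoting divided differences, put
\[
R=(d-1)!\,\bigl(Y[\tau_{d+1},\dots,\tau_{2d}]-Y[\tau_1,\dots,\tau_d]\bigr),\qquad \Phi_\eta(u)=\E_\eta[\I_Ee^{iuR}].
\]
Let $\hat\Phi(u)$ be the average of the translates of $\I_Ee^{iuR}$ within $\cD_{n_0}$. Let $\norm{\cdot}_\omega$ be the $L^2$ norm for $\omega(du)=(1+\abs{u})^{-6}du$. Let $\tilde\mu$ minimize $\norm{\hat\Phi-\Phi_{\tilde\theta,\mu'}}_\omega$ over the positive measures $\mu'\in\cM_K$ of mass at most $K$, and put $\tilde\eta=(\tilde\theta,\tilde\mu)$.

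\emph{Step 3.} Let $\bar{\mathbf S}$ and $\mathbf S$ be the vectors with entries $\bar S_{m,\tilde\eta}(v_i)$ and $S_{m,\tilde\eta}(v_i)$. Put
\[
\hat H=\frac1m\E_{\tilde\eta}[\bar{\mathbf S}\mathbf S^\top],\qquad
\hat x=\hat H^{-1}\frac1{Nm}\sum_{j=1}^N\bigl(\bar{\mathbf S}(\cD^{(j)})-\E_{\tilde\eta}[\bar{\mathbf S}]\bigr),\qquad
\hat\eta=\tilde\eta+v(\hat x).
\]
If the atom or the polynomial of $\tilde\mu$ is not strictly positive, or if $\hat H$ is singular, put $\hat\eta=\tilde\eta$. We write $\hat\eta=(\hat\theta,\hat\sigma^2\delta_0+(\hat w\circ\zeta)\mu_*)$.

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H4} with $s_0\ge(8c_0+6)/\gamma$, and let $\theta\in\Theta_0$.
\begin{enumerate}[label=(\roman*)]
\item For every $v=(\alpha,\rho)\in\cT_\eta$, under $\P_{\eta+v/\sqrt n}$,
\[
\sqrt n\,(\hat\theta-\theta-\alpha/\sqrt n)\xrightarrow{d}\cN(0,J^{-1}).
\]
\item For every functional \eqref{functional} with $\cV(\chi)<\infty$, the estimator $\chi(\hat\eta)$ is regular with limit law $\cN(0,\cV(\chi))$.
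\item Under $\P_\eta$ we have $\abs{\hat\sigma^2-\sigma^2}+\norm{\hat w-w}_\infty=O_p(n^{\gamma-1/2})$.
\end{enumerate}
Moreover, $J$ and $\cV(\chi)$ do not change if $\cT_\eta$ is replaced by the directions that stay in the class \ref{H4}.
\end{theorem}

Thus $\hat\eta$ attains the bounds of Corollary~\ref{cor:bound}, and these are also the bounds of the smooth model itself. If $w$ is infinitely differentiable, $\gamma$ can be taken arbitrarily small.

We conclude with the Ornstein--Uhlenbeck process, where $p=1$ and $q=0$. Here $Y(\tau_k)=e^{-\theta\nu_k}Y(\tau_{k-1})+\varepsilon_k$. Let $f_t$ be the density of $\varepsilon_k$ given $\nu_k=t$, and let $j(t)$ be its Fisher information for location. For $k\ge2$ the $k$th increment of the score is
\[
\alpha\,\nu_ke^{-\theta\nu_k}Y(\tau_{k-1})\,(f_{\nu_k}'/f_{\nu_k})(\varepsilon_k)+\text{a function of }(\nu_k,\varepsilon_k).
\]
The two terms are orthogonal, because $Y(\tau_{k-1})$ is centered and independent of $(\nu_k,\varepsilon_k)$. Hence
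\[
J\ge\frac{\mu(\R)}{2\theta}\,\E\bigl[\nu_1^2e^{-2\theta\nu_1}j(\nu_1)\bigr].
\]
Take jumps that are uniform on a symmetric interval. Let $\sigma\to0$, adjusting the intensity and the interval so that the second and fourth moments of $L(1)$ stay fixed. The innovation law converges to a law with an atom. Since Fisher information is weakly lower semicontinuous \citep{Huber}, $j(t)\to\infty$ and so $J^{-1}\to0$. The asymptotic variance of the Whittle estimator depends on $L$ only through these two moments \citep[Appendix B]{BFS}, and is therefore constant along this family.

\section{Asymptotic normality of the likelihood ratio}\label{sec:lan}

Assume \ref{H1}--\ref{H2}. Fix a closed ball $\mathcal B\subset\Theta$ centered at the true $\theta$. Let $\cK$ be the convex set of parameters $(\theta',\mu')$ with
\[
\theta'\in\mathcal B,\qquad \mu'(\{0\})\ge\sigma^2/2,\qquad \int(1+x^2)\,d\mu'\le2\int(1+x^2)\,d\mu .
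\]
Lemmas~\ref{lem:mixing}--\ref{lem:truncated} and Proposition~\ref{prop:additive} hold at every point of $\cK$, with constants $c,C>0$ that are uniform on $\cK$. We write $\norm{\cdot}_2$ and $\norm{\cdot}_4$ for norms of random variables.

We use a state vector of dimension $r=p+q$. Let $A$ be the companion matrix of the product $ab$ and let
\[
\Xi(t)=\int_{-\infty}^te^{A(t-s)}\mathbf e_r\,dL(s),\qquad \Xi_k=\Xi(\tau_k).
\]
Since $(z-A)^{-1}\mathbf e_r=(1,z,\dots,z^{r-1})^\top/(a(z)b(z))$, every moving average with transfer function $P/(ab)$, $\deg P<r$, is a linear function of $\Xi$. The choice $P=b^2$ gives $Y=\beta^\top\Xi$. The advantage of this larger state is that it also represents the derivatives of $\log(b/a)$. The matrices $Q(t)=\int_0^te^{As}\mathbf e_r\mathbf e_r^\top e^{A^\top s}ds$ are positive definite for $t>0$.

\begin{lemma}\label{lem:mixing}
The stationary sequence $(\nu_k,\Xi_k)$ is $\beta$-mixing with coefficients at most $Ce^{-ck}$. The transition density $q_t(x,y)$ of $\Xi$ is positive. It is bounded above and away from zero on compact subsets of $(0,\infty)\times\R^{2r}$.
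\end{lemma}

\begin{proof}
Given $\Xi(0)=x$, the vector $\Xi(t)-e^{At}x$ is the sum of an $\cN(0,\sigma^2Q(t))$ vector and an independent vector with bounded second moment. This gives the upper bound on $q_t$, and Chebyshev's inequality gives the lower bound. For $t\ge1$ it also shows that $q_t(x,\cdot)$ and $q_t(x',\cdot)$ differ by at most $Ce^{-ct}\abs{x-x'}$ in $L^1$. Now $\E[\abs{\Xi_0}]\le C$ and $\P(\tau_k<1)\le e^c\E[e^{-c\tau_k}]=e^c(\E[e^{-c\nu_1}])^k$. The mixing bound follows from the Markov property.
\end{proof}

The next lemma is proved in Appendix~\ref{app:score}.

\begin{lemma}\label{lem:weights}
Let $v=(\alpha,h\mu)\in\cT_\eta$. There is a martingale difference sequence $(W_k)_{k\ge0}$ for the filtration of $(\nu_k,\Xi_k)$ such that $W_0$ is a function of $\Xi_0$, each $W_k$ with $k\ge1$ is the same function of $(\Xi_{k-1},\nu_k,\Xi_k)$, and
\[
S_n(v)=\E[W_0+\dots+W_n\mid\cD_n],\qquad \norm{W_k}_4\le C\norm{v}_\eta,\qquad \norm{W_k}_2\le C(\abs{\alpha}+\norm{h}_{L^2(\mu)}).
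\]
The conditional expectation of $S_n(v)$ given a block of consecutive observations is the score of that block.
\end{lemma}

By Burkholder's inequality and orthogonality,
\begin{equation}\label{scorebounds}
\norm{S_n(v)}_4\le C\sqrt n\,\norm{v}_\eta,\qquad \norm{S_n(v)}_2\le C\sqrt n\,(\abs{\alpha}+\norm{h}_{L^2(\mu)}).
\end{equation}

We now show that revealing the hidden state at both ends of a block changes the score only a little. We compare two conditionally independent copies of the hidden chain. Related couplings are used for filters by \citet{DMR}, and the exchange of two copies is familiar for Gibbs measures \citep{vdB,Sheffield}. What is useful here is that each copy has the unconditional stationary law, so no pathwise control of the filter is needed.

\begin{lemma}\label{lem:forgetting}
For all $m\ge1$ and $v\in\cT_\eta$,
\[
\bigl\lVert\E[W_1+\dots+W_m\mid\cD_m,\Xi_0,\Xi_m]-S_m(v)\bigr\rVert_2\le Cm^{1/3}\norm{v}_\eta .
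\]
\end{lemma}

\begin{proof}
We may take $\norm{v}_\eta\le1$ and $m$ large. Let $l=\lceil m^{2/3}\rceil$ and $T=\sum_{k=l+1}^{m-l}W_k$. The remaining terms, including $W_0$, have a sum of $L^2$ norm at most $C\sqrt l$. It therefore suffices to bound
\[
\phi=\E[T\mid\cD_m,\Xi_0,\Xi_m]-\E[T\mid\cD_m].
\]
Let $(\Xi_k')_{0\le k\le m}$ be a copy of $(\Xi_k)_{0\le k\le m}$ that is conditionally independent of it given $\cD_m$. Let $T'$ and $\phi'$ be the corresponding variables. Since $\E[\phi\mid\cD_m]=0$,
\begin{equation}\label{replica}
\norm{\phi}_2^2=\E[T\phi]=\tfrac12\E[(T-T')(\phi-\phi')].
\end{equation}

Write $z_k=(x_k,x_k')$ for the value of $(\Xi_k,\Xi'_k)$, and let $\iota$ exchange the two components. Given $\cD_m$, the points $x_k$ and $x_k'$ with $k\ge1$ lie in the hyperplane $\{\beta^\top x=Y(\tau_k)\}$. With respect to Lebesgue measure on these hyperplanes, and on $\R^r$ for $k=0$, the conditional density of $(z_k)$ is proportional to
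\[
\pi(x_0)\pi(x_0')\prod_{k=1}^mP_k(z_{k-1},z_k),\qquad P_k(z_{k-1},z_k)=q_{\nu_k}(x_{k-1},x_k)\,q_{\nu_k}(x_{k-1}',x_k'),
\]
where $\pi$ is the stationary density. Put $P_k^*(z,\tilde z)=\min\{P_k(z,\tilde z),P_k(z,\iota\tilde z)\}$. The function $P_k$ is invariant when $\iota$ is applied to both arguments. Hence $P_k^*$ is invariant when $\iota$ is applied to either argument alone.

Given both chains and the gaps, mark each $k\in\{1,\dots,m\}$ independently with probability $P_k^*/P_k$. In the joint density of the chains and the marks, a marked index contributes $P_k^*$ and an unmarked one contributes $P_k-P_k^*$. Let $i$ be the smallest and $j$ the largest marked index, and let $\Omega$ be the event that $i\le l$ and $j>m-l$. On $\Omega$, apply $\iota$ to $z_i,\dots,z_{j-1}$ and keep the marks. This involution preserves the joint density. It changes the sign of $T-T'$ and does not change $\phi-\phi'$. Thus $\Omega$ contributes nothing to \eqref{replica}, and H\"older's inequality gives
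\begin{equation}\label{phibound}
\norm{\phi}_2\le2\norm{T}_4\,\P(\Omega^c)^{1/4}\le C\sqrt m\,\P(\Omega^c)^{1/4}.
\end{equation}

Call $k$ good for $\Xi$ if $\abs{\Xi_{k-1}},\abs{\Xi_k}\le M$ and $1/M\le\nu_k\le M$. Choose $M$ so that this has probability at least $7/8$. By Lemma~\ref{lem:mixing} and Chebyshev's inequality, at least three quarters of any $l$ consecutive indices are good, except with probability $C/l$. The same holds for $\Xi'$, because $(\nu,\Xi')$ has the law of $(\nu,\Xi)$. By Lemma~\ref{lem:mixing}, an index that is good for both chains is marked with probability at least $c$. Hence $\P(\Omega^c)\le C/l+2(1-c)^{l/2}$, and \eqref{phibound} yields $\norm{\phi}_2\le Cm^{1/2-1/6}$.
\end{proof}

\begin{proposition}\label{prop:additive}
For $n\ge m\ge1$ and $v\in\cT_\eta$,
\begin{equation}\label{additive}
\frac{\norm{S_n(v)}_2}{\sqrt n}\le\frac{\norm{S_m(v)}_2}{\sqrt m}+C\bigl(m^{-1/6}+\sqrt{m/n}\bigr)\norm{v}_\eta .
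\end{equation}
Consequently, $\cI(v)$ exists, is a quadratic form in $v$, and satisfies
\begin{equation}\label{blockinfo}
m^{-1/2}\norm{S_m(v)}_2\ge\cI(v)^{1/2}-Cm^{-1/6}\norm{v}_\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $k=\lfloor n/m\rfloor$ and let $\mathcal G$ be generated by $\cD_n$ and $\Xi_0,\Xi_m,\dots,\Xi_{km}$. By the Markov property, $U_j=\E[W_{(j-1)m+1}+\dots+W_{jm}\mid\mathcal G]$ depends only on the data with indices in $((j-1)m,jm]$ and on the two adjacent revealed states. The $U_j$ are stationary martingale differences. By Jensen's inequality,
\[
\norm{S_n(v)}_2\le\sqrt k\,\norm{U_1}_2+C\sqrt m\,\norm{v}_\eta,
\]
and Lemma~\ref{lem:forgetting} gives \eqref{additive}. Letting first $n$ and then $m$ tend to infinity shows that the upper and lower limits of $n^{-1/2}\norm{S_n(v)}_2$ agree. The remaining claims follow.
\end{proof}

For changes of the parameter, bounds that grow polynomially in $m$ are enough. The following lemma is proved in Appendix~\ref{app:regularity}.

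\begin{lemma}\label{lem:taylor}
Let $f$ be a function of $\cD_m$ with $\abs f\le1$ that vanishes unless $\min_k\nu_k\ge m^{-3}$. For $\eta,\eta'\in\cK$,
\begin{align}
\abs{\E_{\eta'}[f]-\E_\eta[f]}&\le Cm^{12d}\abs{\eta'-\eta},\label{T0}\\
\abs{\E_{\eta'}[fS_{m,\eta'}(v)]-\E_\eta[fS_{m,\eta}(v)]}&\le Cm^{12d}\abs v\abs{\eta'-\eta}&&\text{if }v\in\cT_\eta\cap\cT_{\eta'},\label{T1}\\
\abs{\E_{\eta'}[f]-\E_\eta[f]-\E_\eta[fS_{m,\eta}(\eta'-\eta)]}&\le Cm^{12d}\abs{\eta'-\eta}^2&&\text{if }\eta'-\eta\in\cT_\eta.\label{T2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:truncated}
Let $\eta,\eta'\in\cK$ with $\abs{\eta-\eta'}\le m^{-12d-2}$, and let $\norm v_\eta,\norm v_{\eta'}\le M$. Then, with $C$ depending also on $M$,
\[
\E_\eta[(\bar S_{m,\eta'}(v)-S_{m,\eta}(v))^2]\le C\quad\text{and}\quad\abs{\E_\eta[S_{m,\eta}(v)^2]-\E_{\eta'}[S_{m,\eta'}(v)^2]}\le C .
\]
\end{lemma}

\begin{proof}
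Denote the first expectation by $e(\eta,\eta')$, and put $I(\eta)=\E_\eta[S_{m,\eta}(v)^2]$. By \ref{H2} we have $\P(\min_k\nu_k<m^{-3})\le Cm^{-2}$. Hence \eqref{scorebounds} gives
\[
e(\eta,\eta)\le m^{-2}\norm{S_{m,\eta}(v)}_4^4+Cm^{-1}\norm{S_{m,\eta}(v)}_4^2\le C.
\]
Expand the square in $e(\eta,\eta')$. Apply \eqref{T0} to $\bar S_{m,\eta'}(v)^2/m^2$ and \eqref{T1} to $\bar S_{m,\eta'}(v)/m$. This gives
\[
e(\eta,\eta')=I(\eta)-I(\eta')+e(\eta',\eta')+O(1)=I(\eta)-I(\eta')+O(1).
\]
The same holds with $\eta$ and $\eta'$ exchanged. Since $e\ge0$, both claims follow.
\end{proof}

\begin{lemma}\label{lem:second}
Suppose that the support of $F$ has an accumulation point in $[0,\infty)$. Then $(\theta,V)\mapsto\Psi_{\theta,V}$ is an injective $C^1$ map on $\Theta\times(0,\infty)$ with injective derivative. At the true parameter, $\hat\Psi_n(t)$ has mean $\Psi_{\theta,\mu(\R)}(t)$ and variance at most $C/n$, and
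\begin{equation}\label{thetainfo}
\cI(\alpha,\rho)\ge c\abs\alpha^2\quad\text{for all }(\alpha,\rho)\in\cT_\eta .
\end{equation}
\end{lemma}

\begin{proof}
On $[0,\infty)$ the function $c_\theta$ and its derivatives in $\theta$ are exponential polynomials. They are therefore determined by their values on the support of $F$. Thus $\Psi_{\theta,V}$ determines $Vb(z)b(-z)/(a(z)a(-z))$. The zeros and poles of this function in the left half-plane determine $b$ and $a$, and then $V$.

Suppose that the derivative vanishes in a direction $(\alpha,\dot V)$. Let $\dot a$ and $\dot b$ be the corresponding derivatives of $a$ and $b$, and let $k=(\dot ba-\dot ab)/(ab)$. Then $k(z)+k(-z)+\dot V/V=0$. Letting $z\to\infty$ gives $\dot V=0$. The poles of $k(z)$ and $k(-z)$ lie in opposite half-planes, so $k$ has no poles and vanishes. Since $a$ and $b$ are coprime and $\deg\dot a<p$, we get $\dot a=\dot b=0$.

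Given the gaps, the summands of $\hat\Psi_n(t)$ have means $\mu(\R)c_\theta(\nu_k)\I\{\nu_k\le t\}$, which are bounded and independent. Their conditional variances are bounded. For $j<k$, their conditional covariance consists of two products of autocovariances and the cumulant $\int x^2d\mu\int\prod_{i\in\{j-1,j,k-1,k\}}g_\theta(\tau_i-s)\,ds$. It is at most $Ce^{-c(\tau_{k-1}-\tau_j)}$ in absolute value, and the expectation of this bound decays geometrically in $k-j$. This proves the variance bound.

Differentiating identity \eqref{fourier} of Appendix~\ref{app:regularity} twice at $u=0$ shows that $\E[\hat\Psi_n(t)S_n(v)]$ is the derivative $\dot\Psi(t)$ of $\Psi$ in the direction $(\alpha,\rho(\R))$. By the Cauchy--Schwarz inequality, $\abs{\dot\Psi(t)}\le C\cI(v)^{1/2}$. Injectivity of the derivative gives $\norm{\dot\Psi}\ge c\abs\alpha$, and \eqref{thetainfo} follows.
\end{proof}

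\begin{proof}[Proof of Theorem~\ref{thm:lan}]
The existence of $\cI$ is part of Proposition~\ref{prop:additive}, and positivity of $J$ follows from \eqref{thetainfo}. We use the blocks of Section~\ref{sec:main}, for which $m^{12d+4}\le\sqrt n$. By Lemma~\ref{lem:mixing}, uniformly on $\cK$,
\begin{equation}\label{coupling}
\text{the law of }(\cD_{n_0},\cD^{(1)},\dots,\cD^{(N)})\text{ is within }Cne^{-c\ell}\text{ of the product of its marginals}
\end{equation}
in total variation. This error decays faster than every power of $n$. Fix $v\in\cT_\eta$, write $\cI=\cI(v)$ and $f=\bar S_{m,\eta}(v)$, and put
\begin{equation}\label{central}
Z_n(v)=\frac1{\sqrt n}\sum_{j=1}^N\bigl(f(\cD^{(j)})-\E_\eta[f]\bigr).
\end{equation}
For $s\in[0,1]$ let $\eta_s=\eta+sv/\sqrt n$, and use the index $s$ for quantities under $\eta_s$. Let $\dot l_s=n^{-1/2}S_{n,\eta_s}(v)=\partial_s\log p_{n,\eta_s}$. All limits below are uniform in $s$.

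By Lemma~\ref{lem:truncated}, $m^{-1}\E_s[S_{m,\eta_s}(v)^2]\to\cI$, and $f-S_{m,\eta_s}(v)$ is bounded in $L^2(\P_s)$. Therefore \eqref{coupling} and the last statement of Lemma~\ref{lem:weights} give
\[
\Var_s[Z_n]\to\cI,\qquad \E_s[\dot l_sZ_n]=\frac Nn\E_s[fS_{m,\eta_s}(v)]\to\cI .
\]
By \eqref{T2},
\[
\E_s[Z_n]=s\frac Nn\E_0[fS_{m,\eta}(v)]+O(m^{12d}n^{-1/2})\to s\cI.
\]
By \eqref{additive} at $\eta_s$ we have $\E_s[\dot l_s^2]\le\cI+o(1)$. Since $\E_s[\dot l_s]=0$, these relations imply
\begin{equation}\label{scoreapprox}
\sup_{0\le s\le1}\E_s[(\dot l_s-Z_n+s\cI)^2]\to0 .
\end{equation}
The summands in \eqref{central} are bounded by $2m/\sqrt n\to0$. By \eqref{coupling} and Lindeberg's theorem, $Z_n\xrightarrow{d}\cN(0,\cI)$ under $\P_\eta$. The case $s=0$ of \eqref{scoreapprox} shows that $n^{-1/2}S_n(v)-Z_n(v)\to0$ in $L^2(\P_\eta)$.

Finally, the derivative of $p_{n,\eta_s}e^{-sZ_n+s^2\cI/2}$ in $s$ is this function multiplied by $\dot l_s-Z_n+s\cI$. Hence, for every $M>0$,
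\[
\E_0\Bigl[\Bigl|\frac{p_{n,\eta_1}}{p_{n,\eta}}e^{-Z_n+\cI/2}-1\Bigr|\I\{\abs{Z_n}\le M\}\Bigr]\le e^{M+\cI}\int_0^1\E_s[\abs{\dot l_s-Z_n+s\cI}]\,ds\to0 .
\]
Since $Z_n$ is tight, the expansion of the likelihood ratio follows.
\end{proof}

\section{Asymptotic normality of the estimator}\label{sec:estimator}

We now assume the hypotheses of Theorem~\ref{thm:main}. Constants may also depend on $\zeta$, $\mu_*$ and $w$, but not on $K$ or $n$. For $v(x)=(\alpha,\rho)$ we have
\begin{equation}\label{norms}
c\abs x\le\abs\alpha+\norm\rho_*\le C\sqrt K\abs x,\qquad \abs{v(x)}+\norm{v(x)}_\eta\le C(\abs\alpha+\norm\rho_*).
\end{equation}
The first pair of inequalities follows from the orthogonality and boundedness of the Chebyshev polynomials. We first show that the clusters in Step 2 make the inverse problem only polynomially ill-posed.

\begin{lemma}\label{lem:stability}
The following holds for all large $K$.
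\begin{enumerate}[label=(\roman*)]
\item Let $\eta_j=(\theta_j,\mu_j)$, $j=1,2$, where $\theta_j\in\mathcal B$ and the $\mu_j$ are positive measures of mass at most $K$. If $\mu_1-\mu_2\in\cM_K$, then
\[
\norm{\mu_1-\mu_2}_*\le K^{c_0-1}\bigl(\norm{\Phi_{\eta_1}-\Phi_{\eta_2}}_\omega+\abs{\theta_1-\theta_2}\bigr).
\]
\item For all $(\alpha,\rho)\in\R^r\times\cM_K$ we have $\abs\alpha+\norm\rho_*\le K^{c_0}\,\cI(\alpha,\rho)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The kernel of $R$.} The functions $g_\theta,\dots,g_\theta^{(d-2)}$ are continuous on $\R$. The derivative $G_\theta=g_\theta^{(d-1)}$ vanishes on $(-\infty,0)$ and satisfies $G_\theta(0+)=1$ and $\abs{G_\theta'(t)}\le Ce^{-ct}$ for $t>0$. By the Hermite--Genocchi formula, $(d-1)!$ times a divided difference of order $d-1$ is an average of the $(d-1)$th derivative over the convex hull of the nodes. Thus, given the gaps, $R=\int k_\theta\,dL$ with
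\[
k_\theta(s)=\int G_\theta(t-s)\,(\pi_2-\pi_1)(dt).
\]
Here $\pi_1$ and $\pi_2$ are probability measures on $[\tau_1,\tau_d]$ and $[\tau_{d+1},\tau_{2d}]$ that depend only on the gaps. On $E$ the bounded function $k_\theta$ satisfies
\[
k_\theta=1+O(\Delta)\ \text{ on }(\tau_d,\tau_{d+1}),\qquad \abs{k_\theta(s)}\le C\Delta e^{-c(\tau_1-s)}\ \text{ for }s<\tau_1 .
\]
It vanishes after $\tau_{2d}$, and the two remaining intervals have length $O(\Delta^2)$.

For a signed measure $\rho$ put $\Lambda_\rho(u)=\int\psi_\rho(uk_\theta(s))\,ds$. We have $\abs{\psi_\rho(z)}\le z^2\norm\rho_{TV}$ and $\abs{\psi_\rho'(z)}\le\abs z\norm\rho_{TV}$. Hence, on $E$,
\[
\Lambda_\rho(u)=\nu_{d+1}\psi_\rho(u)+O(\Delta^2u^2\norm\rho_{TV}),\qquad \abs{\Lambda_\rho(u)}\le C\Delta u^2\norm\rho_{TV}.
\]
Now let $\rho=\mu_1-\mu_2$. For a positive measure the real part of $\Lambda$ is nonpositive. Therefore
\[
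e^{\Lambda_{\mu_1}}-e^{\Lambda_{\mu_2}}=\Lambda_\rho\int_0^1e^{\Lambda_{\mu_2+t\rho}}dt=\Lambda_\rho\,(1+O(\Delta u^2K)).
\]
Since $\Phi_{\theta,\mu}=\E[\I_Ee^{\Lambda_\mu}]$, taking expectations gives
\begin{equation}\label{psibound}
\abs{\psi_\rho(u)}\le\frac{\abs{\Phi_{\theta_1,\mu_1}(u)-\Phi_{\theta_1,\mu_2}(u)}}{\Delta\,\P(E)}+C\Delta K(1+u^4)\norm\rho_{TV}.
\end{equation}
By \ref{H3}, $\P(E)\ge c\Delta^{\kappa(4d-3)}$. Moreover, $\norm{k_{\theta_1}-k_{\theta_2}}_{L^2}\le C\abs{\theta_1-\theta_2}$. Coupling the two models through the same $L$ gives
\begin{equation}\label{thetalip}
\abs{\Phi_{\theta_1,\mu_2}(u)-\Phi_{\theta_2,\mu_2}(u)}\le C\abs u\,\mu_2(\R)^{1/2}\abs{\theta_1-\theta_2}.
\end{equation}

\emph{From $\psi_\rho$ to $\rho$.} Write $\rho=\rho_0\delta_0+(P\circ\zeta)\mu_*$ and consider
\[
f(x)=(\zeta(x)-\zeta(0))^4\,(1-\zeta(x)^2)_+^8\,P(\zeta(x)).
\]
Markov's inequality states that $\norm{P'}_\infty\le K^2\norm P_\infty$. It shows that $f,\dots,f^{(6)}$ have $L^1$ norms at most $CK^{12}\norm P_\infty$. Thus $\hat f(u)=\int e^{-iux}f(x)\,dx$ is bounded by $CK^{12}\norm P_\infty(1+\abs u)^{-6}$. Since $f(0)=f'(0)=f''(0)=0$, Fourier inversion gives
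\begin{equation}\label{test}
\int x^{-2}(\zeta-\zeta(0))^4(1-\zeta^2)^8(P\circ\zeta)^2\,d\mu_*=\frac1{2\pi}\int\hat f\psi_\rho\,du\le CK^{12}\norm P_\infty\int\abs{\psi_\rho}\,d\omega .
\end{equation}
By Markov's inequality again, $\abs P\ge\norm P_\infty/2$ on a subinterval of $[-1,1]$ of length $1/(2K^2)$. This contains an interval $I$ of length $1/(10K^2)$ at distance at least $1/(20K^2)$ from $\pm1$ and $\zeta(0)$. On $\zeta^{-1}(I)$ we have $\abs x\le CK^2$. By \ref{H4}, the left side of \eqref{test} is at least $cK^{-28-2\kappa}\norm P_\infty^2$. Since also $\psi_\rho(u)=-\rho_0u^2/2+O(u^2\norm P_\infty)$, we conclude that
\[
\norm\rho_*\le CK^{40+2\kappa}\int\abs{\psi_\rho}\,d\omega .
\]
Insert \eqref{psibound} and \eqref{thetalip}. The last term of \eqref{psibound} contributes $CK^{-2}\norm\rho_*$ and is absorbed by the left side. The other terms have a coefficient at most $CK^{41+2\kappa}\Delta^{-1-\kappa(4d-3)}\le CK^{c_0-2}$. This proves (i).

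\emph{Proof of (ii).} Let $v=(\alpha,\rho)$. By \eqref{fourier}, the derivative of $\Phi$ in the direction $v$ is $\dot\Phi(u)=\E[\I_Ee^{iuR}S_{2d}(v)]$. The difference quotients are bounded by a multiple of $1+u^2$, so they converge in $\norm\cdot_\omega$. The average of the translates of $\I_Ee^{iuR}$ within $\cD_n$ has variance at most $C/n$ by Lemma~\ref{lem:mixing}. Its covariance with $S_n(v)$ is $\dot\Phi(u)$ by Lemma~\ref{lem:weights}. Letting $n\to\infty$ with $K$ fixed gives $\abs{\dot\Phi(u)}\le C\cI(v)^{1/2}$. Now apply (i) to $\eta+sv$ and $\eta$, let $s\to0$, and use \eqref{thetainfo}.
\end{proof}

By Jackson's theorem there are polynomials $w_K$ of degree at most $K$ with $\norm{w_K-w}_\infty\le CK^{-s_0}\le C/n$. Put $\mu_K=\sigma^2\delta_0+(w_K\circ\zeta)\mu_*$ and $\lambda_n=K^{c_0+1}n^{-1/2}$.

\begin{lemma}\label{lem:preliminary}
The event $\Omega_n=\{\abs{\tilde\theta-\theta}+\norm{\tilde\mu-\mu_K}_*\le\lambda_n\}$ has $\P_\eta$-probability tending to one.
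\end{lemma}

\begin{proof}
By Lemma~\ref{lem:second} and the definition of $(\tilde\theta,\tilde V)$,
\[
\norm{\Psi_{\tilde\theta,\tilde V}-\Psi_{\theta,\mu(\R)}}\le2\norm{\hat\Psi_{n_0}-\Psi_{\theta,\mu(\R)}}=O_p(n_0^{-1/2}).
\]
The norm of $\Psi_{\theta',1}$ is bounded above and away from zero on $\Theta_0$. Hence $\tilde V$ stays in a compact subset of $(0,\infty)$ with probability tending to one. Injectivity of $\Psi$ gives consistency, and injectivity of its derivative gives $\abs{\tilde\theta-\theta}=O_p(n_0^{-1/2})$.

By Lemma~\ref{lem:mixing}, $\E[\norm{\hat\Phi-\Phi_\eta}_\omega^2]\le C/n_0$. The measure $\mu_K$ is admissible in Step 2 for large $n$. Using \eqref{thetalip} and the bound on $\Lambda_\rho$, we obtain for $\tilde\theta\in\mathcal B$
\[
\norm{\Phi_{\tilde\theta,\tilde\mu}-\Phi_{\tilde\theta,\mu_K}}_\omega\le2\norm{\hat\Phi-\Phi_{\tilde\theta,\mu_K}}_\omega\le2\norm{\hat\Phi-\Phi_\eta}_\omega+C\abs{\tilde\theta-\theta}+C/n .
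\]
The right side is $O_p(n_0^{-1/2})$, and Lemma~\ref{lem:stability}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{coupling} we may treat the blocks as i.i.d.\ and independent of $\tilde\eta$. We condition on $\tilde\eta$ and work on $\Omega_n$. All estimates are uniform on this event. For large $n$ we have $\tilde\eta\in\cK$ and $\abs{\tilde\eta-\eta}\le m^{-12d-2}$, the atom and the polynomial of $\tilde\mu$ are strictly positive, and $\norm{v_i}_\eta,\norm{v_i}_{\tilde\eta}\le C$. We shall repeatedly use that $\sqrt m\ge K^{4c_0+3}$.

\emph{The information matrix.} Let $H$ have the entries $m^{-1}\E_\eta[S_m(v_i)S_m(v_k)]$. By \eqref{norms} and Lemma~\ref{lem:stability}(ii), $\norm{v(x)}_\eta\le CK^{c_0}\cI(v(x))^{1/2}$. Since $K^{c_0}m^{-1/6}\to0$, inequality \eqref{blockinfo} gives, uniformly in $x$,
\begin{equation}\label{Hlower}
x^\top Hx\ge(1-o(1))\,\cI(v(x))\ge cK^{-2c_0}\abs x^2 .
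\end{equation}
By Lemma~\ref{lem:truncated},
\begin{equation}\label{Sclose}
\E_\eta[(\bar{\mathbf S}_i-S_m(v_i))^2]\le C .
\end{equation}
Together with \eqref{T1} and \eqref{scorebounds}, this shows that every entry of $\hat H-H$ is $O(m^{-1/2})$. Thus $\norm{\hat H-H}\le CKm^{-1/2}$. It follows that $\hat H$ is invertible and
\begin{equation}\label{inverse}
\norm{\hat H^{-1}}\le CK^{2c_0},\qquad\norm{\hat H^{-1}-H^{-1}}\le CK^{4c_0+1}m^{-1/2}.
\end{equation}

\emph{The Newton step.} Define $x_*$ by $\tilde\eta+v(x_*)=(\theta,\mu_K)$. Apply \eqref{T2} between $\tilde\eta$ and $(\theta,\mu_K)$, and \eqref{T0} between $(\theta,\mu_K)$ and $\eta$. In each coordinate we get
\[
\E_\eta[\bar{\mathbf S}]-\E_{\tilde\eta}[\bar{\mathbf S}]=m\hat Hx_*+O(m^{12d+1}\lambda_n^2).
\]
Consequently,
\begin{equation}\label{newton}
\hat x-x_*=\hat H^{-1}\xi+\mathbf b,\qquad \xi=\frac1{Nm}\sum_{j=1}^N\bigl(\bar{\mathbf S}(\cD^{(j)})-\E_\eta[\bar{\mathbf S}]\bigr),
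\end{equation}
where $\sqrt K\abs{\mathbf b}\le CK^{4c_0+3}m^{12d}/n=o(n^{-1/2})$. Since $\E_\eta[\abs\xi^2]\le CK/n$, we find
\[
\sqrt K\abs{\hat x-x_*}=O_p(K^{2c_0+1}n^{-1/2})=O_p(n^{\gamma-1/2}).
\]
By \eqref{norms} this proves (iii).

\emph{Density of polynomial directions.} If $\rho=\rho_0\delta_0+(P\circ\zeta)\mu_*$, then $d\rho/d\mu$ equals $\rho_0/\sigma^2$ at zero and $(P/w)\circ\zeta$ elsewhere. As $\zeta$ is injective, these functions are dense in $L^2(\mu)$. By \eqref{scorebounds}, both $\cI$ and $\chi$ are continuous for the norm $\abs\alpha+\norm{d\rho/d\mu}_{L^2(\mu)}$. Hence $J$ and $\cV(\chi)$ can be computed over $\R^r\times\bigcup_K\cM_K$. This proves the last statement of the theorem. If $\cV=\cV(\chi)<\infty$, it also shows that for each $\epsilon>0$ there is a fixed direction $v_\epsilon$ in this space with
\begin{equation}\label{nearmax}
2\chi(v_\epsilon)-\cI(v_\epsilon)\ge\cV-\epsilon .
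\end{equation}

\emph{Efficiency.} Define the vector $\mathbf c$ by $\mathbf c^\top x=\chi(v(x))$, so that $\abs{\mathbf c}\le C\sqrt K$. Put $f=\mathbf c^\top\hat H^{-1}\bar{\mathbf S}$. By \eqref{newton} and $\abs{\chi(0,\mu_K-\mu)}\le C/n$,
\[
\sqrt n(\chi(\hat\eta)-\chi(\eta))=X_n+o(1),\qquad X_n=\frac{\sqrt n}{Nm}\sum_{j=1}^N\bigl(f(\cD^{(j)})-\E_\eta[f]\bigr).
\]
Let $y=H^{-1}\mathbf c$. By \eqref{Sclose} and \eqref{inverse},
\[
\norm{f-S_m(v(y))}_2\le C\abs{\mathbf c}K^{4c_0+1}m^{-1/2}\sqrt{Km}+C\abs y\sqrt K\le CK^{4c_0+2}=o(\sqrt m).
\]
By \eqref{Hlower},
\[
y^\top Hy=\sup_x\{2\mathbf c^\top x-x^\top Hx\}\le\cV+o(1).
\]
For large $n$ the direction $v_\epsilon$ belongs to $\R^r\times\cM_K$, so $m^{-1}\E[S_m(v(y))S_m(v_\epsilon)]=\chi(v_\epsilon)$. Recall $Z_n$ from \eqref{central}. Using $Nm/n\to1$, Lemma~\ref{lem:truncated} and \eqref{nearmax}, we obtain
\begin{align*}
\E[(X_n-Z_n(v_\epsilon))^2]&\le m^{-1}\norm{S_m(v(y))-S_m(v_\epsilon)}_2^2+o(1)\\
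&=y^\top Hy-2\chi(v_\epsilon)+\cI(v_\epsilon)+o(1)\le\epsilon+o(1).
\end{align*}
We now remove the conditioning and return to the original law. By \eqref{scoreapprox}, for all $t>0$,
\begin{equation}\label{linear}
\limsup_{n\to\infty}\P_\eta\Bigl(\bigl|\sqrt n(\chi(\hat\eta)-\chi(\eta))-n^{-1/2}S_n(v_\epsilon)\bigr|>t\Bigr)\le\epsilon/t^2 .
\end{equation}

Let $v\in\cT_\eta$, and write $\cI(\cdot\,;\cdot)$ for the bilinear form of $\cI$. The inequality $2\chi(v_\epsilon+tv)-\cI(v_\epsilon+tv)\le\cV$ holds for all $t\in\R$. With \eqref{nearmax} it gives
\[
\abs{\chi(v)-\cI(v_\epsilon;v)}^2\le\epsilon\,\cI(v).
\]
Thus $\cI(v_\epsilon;v)\to\chi(v)$ as $\epsilon\to0$, and the choice $v=v_\epsilon$ shows that $\cI(v_\epsilon)\to\cV$. By Theorem~\ref{thm:lan}, the linearity of $S_n$ and \eqref{linear}, under $\P_\eta$,
\[
\begin{pmatrix}\sqrt n(\chi(\hat\eta)-\chi(\eta))\\ n^{-1/2}S_n(v)\end{pmatrix}\xrightarrow{d}\cN\left(0,\begin{pmatrix}\cV&\chi(v)\\ \chi(v)&\cI(v)\end{pmatrix}\right).
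\]
By Le Cam's third lemma, the first component converges to $\cN(\chi(v),\cV)$ under $\P_{\eta+v/\sqrt n}$. This is (ii). By \ref{H3}, zero is an accumulation point of the support of $F$, so $J$ is positive definite. Part (i) now follows from (ii) with $\varphi=0$ and the Cram\'er--Wold device.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have identified the optimal asymptotic covariance for the coefficients of a CARMA model with unknown L\'evy measure, and shown that it is attained under renewal sampling. The same conclusion holds for observations on a growing interval $[0,T]$. Indeed, with probability tending to one their number lies between $n_\pm=\lfloor T/\E[\nu_1]\pm T^{2/3}\rfloor$. The lower bound for $n_+$ observations then matches the estimator based on $n_-$ observations.

Three restrictions should be pointed out. First, we use the Brownian component, and it cannot simply be dropped. For an Ornstein--Uhlenbeck process driven by a symmetric compound Poisson process, the relation $Y(\tau_k)=e^{-\theta\nu_k}Y(\tau_{k-1})$ holds exactly for a positive fraction of the indices, so no root-$n$ lower bound exists. Pure-jump drivers of high activity remain open. Second, Theorem~\ref{thm:main} requires short gaps and many derivatives of $w$, and the reference measure fixes the support of the jumps and the order of the L\'evy density at zero and at infinity. The lower bound needs none of this. We do not know the weakest conditions under which it is attained. Third, the estimator establishes attainability. Its exponents are far too large for practical use, and an implementation would need a numerical method for the block scores.

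\appendix

\section{Regularity of the likelihood}\label{app:regularity}

We prove Lemma~\ref{lem:taylor}. Fix the gaps and let $\mathbf g(s)=(g_\theta(\tau_j-s))_{j\le m}$. The observation vector $\mathbf Y$ has characteristic function $e^{\Lambda(u)}$, where $\Lambda(u)=\int\psi_\mu(\inp u{\mathbf g(s)})\,ds$. Its Gaussian component has covariance $\sigma^2\Gamma$ with $\Gamma=\int\mathbf g\mathbf g^\top ds$.

We have $\abs{b(it)/a(it)}^2\ge c(1+t^2)^{-d}$. By Plancherel's identity, $u^\top\Gamma u\ge c\norm{\sum_ju_j\delta_{\tau_j}}_{H^{-d}}^2$, where $H^{-d}$ is the Sobolev space. Suppose that all gaps are at least $\epsilon\in(0,1]$. Test against $\sum_ju_j\phi((\cdot-\tau_j)/\epsilon)$, where $\phi$ is smooth and supported in $(-1/2,1/2)$ with $\phi(0)=1$. This function has squared $H^d$ norm at most $C\epsilon^{1-2d}\abs u^2$. Hence
\begin{equation}\label{Gamma}
u^\top\Gamma u\ge c\epsilon^{2d-1}\abs u^2 .
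\end{equation}
In particular, $p_{m,\eta}$ exists and is positive.

For every signed measure $\rho$,
\begin{gather*}
\psi_\rho(z)=-z^2\int\!\!\int_0^1(1-t)e^{itzx}\,dt\,\rho(dx),\qquad
\psi_\rho'(z)=-z\int\!\!\int_0^1e^{itzx}\,dt\,\rho(dx),\\
\psi_\rho''(z)=-\int e^{izx}\rho(dx).
\end{gather*}
The kernel $g_\theta$ and its first two derivatives in $\theta$ are bounded by $Ce^{-ct}$. By the chain rule, both $\partial_v\Lambda$ and $\partial_v\partial_{v'}\Lambda$ therefore have the form $\sum_{j,k}u_ju_k\hat\varrho_{jk}(u)$. Here the $\hat\varrho_{jk}$ are Fourier transforms of signed measures on $\R^m$ of total variation at most $C\abs v$ and $C\abs v\abs{v'}$, respectively. By \eqref{Gamma} we may differentiate the Fourier inversion formula for $p_{m,\eta}$. This gives the differentiability of the density, and shows that $\partial_vp_{m,\eta}$ has Fourier transform $e^\Lambda\partial_v\Lambda$. In terms of the score,
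\begin{equation}\label{fourier}
\E[e^{i\inp u{\mathbf Y}}S_m(v)\mid\nu]=e^{\Lambda(u)}\partial_v\Lambda(u).
\end{equation}

The second derivative $\partial_v\partial_{v'}p_{m,\eta}$ has Fourier transform $e^\Lambda(\partial_v\Lambda\,\partial_{v'}\Lambda+\partial_v\partial_{v'}\Lambda)$. It is thus a sum of at most $2m^4$ terms. Each is the convolution of a measure of total variation at most $C\abs v\abs{v'}$ with a partial derivative, of order two or four, of the $\cN(0,\sigma^2\Gamma)$ density. Take $\epsilon=m^{-3}$. By \eqref{Gamma} we can split off an isotropic Gaussian factor of variance $c\epsilon^{2d-1}$. So these partial derivatives have $L^1$ norm at most $C\epsilon^{-2(2d-1)}$, with $C$ independent of $m$. The first derivative is treated in the same way, and we obtain
\[
\norm{\partial_vp_{m,\eta}}_{L^1}\le Cm^{12d}\abs v,\qquad\norm{\partial_v\partial_{v'}p_{m,\eta}}_{L^1}\le Cm^{12d}\abs v\abs{v'} .
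\]
Taylor's formula along the segment from $\eta$ to $\eta'$, integrated against $f$ and the law of the gaps, gives \eqref{T0}--\eqref{T2}.

\section{Representation of the score}\label{app:score}

We prove Lemma~\ref{lem:weights}. Let $\sigma B$ be the Brownian part of $L$ and $\tilde N$ its compensated jump measure. We first construct martingale differences $\tilde W_k$ with the stated bounds and with
\begin{equation}\label{target}
\E\Bigl[e^{i\inp u{\mathbf Y}}\sum_{k=0}^n\tilde W_k\Bigm|\nu\Bigr]=e^{\Lambda(u)}\partial_v\Lambda(u)\quad\text{for all }u\in\R^n .
\end{equation}
The variable $\tilde W_0$ will depend on the increments of $L$ before time zero. For $k\ge1$, $\tilde W_k$ will be a fixed function of $\Xi_{k-1}$, $\nu_k$ and the increments of $L$ in the $k$th gap. By linearity we can treat the two components of $v$ separately.

\subsection{Perturbations of the L\'evy measure}

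Let $v=(0,h\mu)$. Consider $\varepsilon=\int\phi\,dL$, where $\phi:\R\to\R^r$ satisfies $\int\phi\phi^\top ds=\mathrm{Id}$. Then $\xi=\int\phi\,dB$ is standard normal. Put $z=z(s,x)=x\phi(s)/\sigma$ and $\mathfrak m(ds,dx)=ds\,\Pi(dx)$, and define
\begin{align*}
\tilde W={}&\tfrac12h(0)(\abs\xi^2-r)+\int_{\abs z\le1}\bigl(e^{\inp z\xi-\abs z^2/2}-1-\inp z\xi\bigr)h(x)\,d\mathfrak m\\
&+\int_{\abs z>1}h(x)\,d\tilde N-\int_{\abs z>1}\inp z\xi h(x)\,d\mathfrak m .
\end{align*}
Inside the expectation $\E[e^{i\inp u\varepsilon}]$, inserting the factors
\[
e^{\inp z\xi-\abs z^2/2},\qquad \inp z\xi,\qquad \abs\xi^2-r,\qquad \int_{\abs z>1}h\,d\tilde N
\]
multiplies the result by
\[
e^{i\sigma\inp uz},\qquad i\sigma\inp uz,\qquad -\sigma^2\abs u^2,\qquad \int_{\abs z>1}(e^{i\sigma\inp uz}-1)h\,d\mathfrak m,
\]
respectively. The first three are Gaussian identities, and the last is Mecke's formula. Adding up,
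\begin{equation}\label{oneinnovation}
\E[e^{i\inp u\varepsilon}\tilde W]=\E[e^{i\inp u\varepsilon}]\int\psi_{h\mu}(\inp u{\phi(s)})\,ds .
\end{equation}
In particular $\E[\tilde W]=0$.

For $j\ge1$ we have $\int\abs z^2\abs h^jd\mathfrak m\le r\sigma^{-2}\int\abs h^jd\mu$, whatever $\phi$ is. In the two ordinary integrals, the factor multiplying $h$ has $L^4$ norm at most $C\abs z^2$. The Poisson integral has second and fourth cumulants $\int_{\abs z>1}h^2d\mathfrak m$ and $\int_{\abs z>1}h^4d\mathfrak m$. Also $\abs{h(0)}\le\sigma^{-1}\norm h_{L^2(\mu)}$. Therefore
\[
\norm{\tilde W}_2\le C\norm h_{L^2(\mu)},\qquad\norm{\tilde W}_4\le C\norm h_{L^\infty(\mu)},
\]
with $C$ independent of $\phi$.

Given the gaps, apply this construction to the normalized innovations
\[
Q(\infty)^{-1/2}\Xi_0\quad\text{and}\quad Q(\nu_k)^{-1/2}(\Xi_k-e^{A\nu_k}\Xi_{k-1}),\quad 1\le k\le n.
\]
They depend on the increments of $L$ over disjoint intervals, and $\mathbf Y$ is a linear function of them. Summing \eqref{oneinnovation} gives \eqref{target}. The bounds do not deteriorate for short gaps.

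\subsection{Perturbations of the coefficients}

Let $v=(\alpha,0)$. The derivative of $b/a$ is $b/a$ multiplied by $(\dot ba-\dot ab)/(ab)$, and the last numerator has degree less than $r$. Hence the $L^2$ derivative of $Y(t)$ is $\int g_\theta(t-s)U(s)\,ds$, where $U(s)=\beta_\alpha^\top\Xi(s)$ and $\abs{\beta_\alpha}\le C\abs\alpha$. Write $G(s)=\inp u{\mathbf g(s)}$ and $X=e^{i\inp u{\mathbf Y}}$. Given the gaps,
\[
e^{\Lambda(u)}\partial_v\Lambda(u)=\E\Bigl[iX\int_{-\infty}^{\tau_n}G(s)U(s)\,ds\Bigr].
\]
Conditionally on the jumps, $X$ has Malliavin derivative $D_sX=i\sigma G(s)X$. The duality formula states that $\E[X\int U\,dB]=\E[\int U(s)D_sX\,ds]$ for adapted square-integrable $U$ \citep[Section 1.3]{Nualart}. Thus the part of the integral over $(0,\tau_n]$ is represented by
\[
\tilde W_k=\sigma^{-1}\int_{\tau_{k-1}}^{\tau_k}U(s)\,dB(s),\qquad 1\le k\le n .
\]
By the Burkholder--Davis--Gundy inequality, $\E[\tilde W_k^4]\le C\E[\nu_1^2]\,\E[U(0)^4]\le C\abs\alpha^4$.

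For $s\le0$ we have $G(s)=\inp{\tilde u}{\phi_0(s)}$, where $\phi_0(s)=e^{-As}\mathbf e_r$ and $\tilde u=\sum_ju_je^{A^\top\tau_j}\beta$. The part of the integral over $(-\infty,0]$ is therefore $\inp{\tilde u}{\mathbf V}$ with $\mathbf V=\int_{-\infty}^0\phi_0U\,ds$. The vector $\mathbf V$ is the integral against $L$ of a deterministic function bounded by $C\abs\alpha e^{cs}$. Put $\xi_0=\int_{-\infty}^0\phi_0\,dB$ and $M=\mathbf V^\top Q(\infty)^{-1}\xi_0$. The Malliavin derivative of $\mathbf V$ is deterministic, so Gaussian integration by parts gives
\[
\E[XM]=i\sigma\E[X\inp{\tilde u}{\mathbf V}]+\E[X]\,\E[M].
\]
We can thus take $\tilde W_0=\sigma^{-1}(M-\E[M])$. Splitting $\mathbf V$ into its Gaussian part and its independent jump part shows that $\norm{\tilde W_0}_4\le C\abs\alpha$. This proves \eqref{target}.

\subsection{Reduction to the state sequence}

Let $W_k$ be the conditional expectation of $\tilde W_k$ given the whole sequence $(\nu_j,\Xi_j)$. By the Markov property,
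\[
W_0=\E[\tilde W_0\mid\Xi_0],\qquad W_k=\E[\tilde W_k\mid\Xi_{k-1},\nu_k,\Xi_k]\quad(k\ge1).
\]
The martingale property, the norm bounds and \eqref{target} are preserved. Comparing \eqref{target} with \eqref{fourier} and using uniqueness of Fourier transforms gives $S_n(v)=\E[W_0+\dots+W_n\mid\cD_n]$. Finally, set the coordinates of $u$ outside a block equal to zero in \eqref{fourier}. By stationarity the right side then depends only on the gaps of that block, and this gives the last statement of the lemma.

\end{document}
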